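\documentclass[11pt]{amsart}
\usepackage{amssymb,amstext}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Oo}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Omax}{\Omega_{\max}}
\DeclareMathOperator{\crk}{cr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\pos}{pos}

\begin{document}
\title{The coincidence rank conjecture and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coincidence rank of a tiling system counts the mutually non-proximal tilings in a fibre of its maximal equicontinuous factor. Barge, Bruin, Jones and Sadun conjectured that for a homological Pisot substitution it divides a power of the norm of the dilatation. We prove this conjecture in a stronger form: each prime factor of the coincidence rank divides \emph{all} non-leading coefficients of the minimal polynomial of the dilatation. Conversely, every integer $m\geq 7$ satisfying this condition occurs as a coincidence rank, for a suitable power of the dilatation. The first result comes from a lower bound for the cohomology modulo $p$ which applies to arbitrary Pisot substitutions.
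\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
A central task in the theory of aperiodic order is to measure how far a structure is from being a crystal. Topological dynamics offers a natural yardstick. Building on an argument of Barge/Olimb, Kellendonk/Lenz \cite{KL} showed that a Delone set of finite local complexity has an equicontinuous dynamical system only if it is crystalline. An aperiodic system of finite local complexity therefore always differs from its maximal equicontinuous factor, and one would like to know by how much.

The least that can happen is that the factor map identifies only proximal points. Anything beyond this is recorded by the \emph{coincidence rank} $\crk$, the number of mutually non-proximal points in a fibre. For substitution tilings of the line whose dilatation $\beta$ is a Pisot number this invariant is decisive. It is finite, the factor map is almost everywhere $\crk$-to-one, and the spectrum is pure point exactly when $\crk=1$. This is due to Barge/Kwapisz \cite{BKw}, Baker/Barge/Kwapisz \cite{BBK} and Barge/Kellendonk \cite{BK}.

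It is natural to ask how the topology of the tiling space $\Omega$ restricts the coincidence rank. If $\beta$ has degree $d$, then the \v{C}ech cohomology $\check H^1(\Omega;\Q)$ has dimension at least $d$, and the substitution is called \emph{homological Pisot} if equality holds. One might expect that this leaves no room for $\crk>1$. However, Barge, Bruin, Jones and Sadun \cite{BBJS} found homological Pisot substitutions with $\crk=3$. They were led to the \emph{coincidence rank conjecture}:
\begin{quote}
\emph{The coincidence rank of a homological Pisot substitution divides a power of the norm of its dilatation.}
\end{quote}
They verified it for $d=1$, and Barge \cite{B1} proved it for $\crk=2$. We refer to the survey \cite{ABBLS} for its place among the conjectures on Pisot substitutions.

In this paper we prove the conjecture and determine which primes can actually occur. Let
$$f(x)=x^d+a_{d-1}x^{d-1}+\dots+a_0$$
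be the minimal polynomial of $\beta$, and set
$$\kappa(\beta):=\gcd(a_0,\dots,a_{d-1}).$$
This number divides the norm $\pm a_0$. Our results are the following.

\begin{itemize}
\item The coincidence rank of a homological Pisot substitution with dilatation $\beta$ divides a power of $\kappa(\beta)$ (Corollary \ref{cor-crc}).
\item For every Pisot number $\beta$ and every $m\geq 7$ dividing a power of $\kappa(\beta)$, there is a homological Pisot substitution of coincidence rank $m$ whose dilatation is a power of $\beta$ (Theorem \ref{thm-converse}).
\end{itemize}

Thus the relevant invariant is $\kappa(\beta)$ rather than the norm. For instance, the Pisot roots of $x^2-3x-2$ and $x^2-2x-2$ have the same norm. For the powers of the first, all homological Pisot substitutions have pure point spectrum. For the powers of the second, each of the coincidence ranks $8,16,32,\dots$ occurs.

The first result is a consequence of a theorem on arbitrary Pisot substitutions (Theorem \ref{thm-main}). It says that a prime $p$ which divides $\crk$ but not $\kappa(\beta)$ forces cohomology modulo $p$ beyond that contributed by $\beta$ and its conjugates.

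\smallskip

The difficulty is that the factor map is $\crk$-to-one only almost everywhere. For $\crk=2$, Barge deals with this by passing to intermediate factors and working modulo $2$. We also work modulo a prime dividing $\crk$, but we construct no factors. Instead we use three ingredients. The first, in Section \ref{Equi}, is a rule which selects one tiling from a generic fibre by looking only at the tile at the origin. This rule has no regularity at all. The second, in Section \ref{Chains}, is that the rule nevertheless defines a linear map on the chains of an abelian cover of the Anderson--Putnam graph. The existence of this map shows that a certain linear congruence has no solution. The third, in Section \ref{Proof}, is the $p$-adic limit of the powers $\sigma^{k!}$ of the substitution. If there is no extra cohomology, this limit solves the congruence.

Several of these tools are borrowed from other subjects. The selection rule is analogous to the colourings used in the theory of synchronizing automata \cite{ACS}. The chain computations are those of Fox's free differential calculus \cite{Fox}. The limit of $\sigma^{k!}$ is formed like the ordinary projector in the theory of $p$-adic modular forms.

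The examples for the second result are built in Section \ref{Converse}. As in \cite{BBJS}, they are finite covers of tiling spaces with pure point spectrum (see \cite{GLS} for a recent study of such covers). Section \ref{Further} draws the consequences for pure point spectrum and diffraction.

\section{Preliminaries on substitution tiling systems}\label{Prelim}
This section fixes our notation for substitutions, their tiling spaces and the graphs which compute their cohomology.

\bigskip

Let $\sigma$ be a primitive substitution on a finite alphabet. The Perron--Frobenius eigenvalue $\beta$ of its incidence matrix is its \emph{dilatation}. We choose positive lengths $\ell_a\in\Z[\beta]$ for the letters such that $\sigma(a)$ has total length $\beta\ell_a$. A \emph{tile} is a closed interval of length $\ell_a$ labelled by $a$. A word is \emph{legal} if it occurs in some $\sigma^n(a)$. The \emph{tiling space} $\Omega$ consists of the tilings of $\R$ all of whose finite patches spell legal words. Two tilings are close if they agree on a large interval around the origin after a small translation. The action $T\mapsto T-s$ of $\R$ on the compact space $\Omega$ is minimal and uniquely ergodic.

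We call $\sigma$ a \emph{Pisot substitution} if it is primitive, no tiling in $\Omega$ is periodic, and $\beta$ is a Pisot number. We assume neither that the incidence matrix is irreducible nor that $\beta$ is a unit, and $d=1$ is allowed. Inflating by $\beta$ and subdividing defines a homeomorphism $\Phi$ of $\Omega$ (see \cite{Mo,AP}) with
$$\Phi(T-s)=\Phi(T)-\beta s .$$

\begin{definition}
A \emph{model} for $\sigma$ is a finite connected directed graph $X$, with one edge of length $\ell_a$ for each letter $a$, such that the following hold.
\begin{itemize}
\item Every legal word is a path in $X$.
\item There is a continuous map $X\to X$, again denoted by $\sigma$, which stretches each edge $a$ by the factor $\beta$ onto the path $\sigma(a)$.
\end{itemize}
We write $\chi_X$ for the characteristic polynomial of $\sigma$ on $H_1(X;\Z)$.
\end{definition}

The location of the origin within its tile defines a continuous surjection $\pr:\Omega\to X$. It satisfies $\pr\circ\,\Phi=\sigma\circ\pr$, and $s\mapsto\pr(T-s)$ runs through the edges of $X$ in their direction with unit speed.

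The signed lengths of the cycles of $X$ form a group
$$\Gamma\subset\Z[\beta]\subset\R .$$
It is nonzero and $\beta\Gamma\subset\Gamma$. Hence $\Gamma\cong\Z^d$, and multiplication by $\beta$ on $\Gamma$ has characteristic polynomial $f$. The length map $H_1(X;\Z)\to\Gamma$ is onto and intertwines $\sigma$ with $\beta$, so $f$ divides $\chi_X$.

For a monic $h\in\Z[x]$ and a prime $p$ we denote by $r_p(h)$ the number of nonzero roots of $h$ in $\overline{\F}_p$, counted with multiplicity. Then $r_p(\chi_X)\geq r_p(f)$, and
\begin{equation}\label{eq-kappa}
r_p(f)=0\quad\Longleftrightarrow\quad p\mid\kappa(\beta).
\end{equation}
Powers of a Pisot number have the same degree. So replacing $\sigma$ by $\sigma^N$ raises the roots of $f$ and of $\chi_X$ to the power $N$, and changes neither $r_p(f)$ nor $r_p(\chi_X)$. In particular $\kappa(\beta^N)$ and $\kappa(\beta)$ have the same prime factors.

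\smallskip

Two models are of special interest. If $X$ has a single vertex, then $\chi_X$ is the characteristic polynomial of the incidence matrix. On the other hand, we may label each tile by its neighbours, which changes neither $\beta$ nor the dynamical system. By Anderson/Putnam \cite{AP} the resulting substitution has a model with $\Omega\cong\varprojlim(X,\sigma)$. For any model with this property, $\dim\check H^1(\Omega;\Q)$ is the number of nonzero roots of $\chi_X$, and
\begin{equation}\label{eq-cech}
\dim\check H^1(\Omega;\F_p)=r_p(\chi_X).
\end{equation}
For such a model, $\sigma$ is homological Pisot if and only if $\chi_X(x)=x^kf(x)$ for some $k\geq0$.

\section{The maximal equicontinuous factor and a selection rule}\label{Equi}
Here we recall what is known about the fibres of the maximal equicontinuous factor. We then derive the two dynamical statements used later on, Lemma \ref{lem-select} and Lemma \ref{lem-loop}.

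\bigskip

Let $\sigma$ be a Pisot substitution with model $X$, and let $\pi:\Omega\to\Omax$ be the map onto the maximal equicontinuous factor. The space $\Omax$ is a compact abelian group, which we equip with an invariant metric. There is a continuous homomorphism $\iota:\R\to\Omax$ with $\pi(T-s)=\pi(T)+\iota(s)$. By a \emph{fibre} we mean a fibre of $\pi$, and we identify it with the corresponding point of $\Omax$. By maximality of the factor, $\Phi$ permutes the fibres. Two tilings are \emph{disjoint} if they have no tile in common.

The following theorem collects results of \cite{BKw,BBK,BK}; see also the summary in \cite[Sections 1 and 2]{B3}. Part (b) is a weak form of the fact that tilings in the same fibre are strongly regionally proximal.

\begin{theorem}\label{thm-known}
The coincidence rank $m$ of a Pisot substitution is finite, and the following hold.
\begin{itemize}
\item[(a)] In every fibre the maximal number of pairwise disjoint tilings is $m$. Almost every fibre has exactly $m$ elements.
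\item[(b)] If $T$ and $T'$ lie in the same fibre, there are $U,U'\in\Omega$ such that each of the pairs $(T,U)$, $(U,U')$, $(U',T')$ has a common tile.
\item[(c)] The system has pure point spectrum if and only if $m=1$, that is, if and only if any two tilings in the same fibre are proximal.
\end{itemize}
\end{theorem}

Until the end of Section \ref{Proof}, $m$ denotes the coincidence rank. A fibre with exactly $m$ elements will be called \emph{regular}. Its elements are pairwise disjoint by (a). Translations and $\Phi$ map regular fibres to regular fibres.

Let $D$ be the set of all differences $v-v'$, where $v$ and $v'$ are vertices of two (possibly equal) tilings in a common fibre. Let $D_n=D+\dots+D$ with $n$ summands.

\begin{lemma}\label{lem-meyer}
Each $D_n$ meets every bounded interval in a finite set.
\end{lemma}
\begin{proof}
This is the usual argument for the Meyer property. The length of a prefix of $\sigma^N(a)$ has the form $\sum_{i<N}\beta^iu_i$, with the $u_i$ in a fixed finite subset of $\Z[\beta]$. As $\beta$ is Pisot, the images of this number under the non-identical embeddings of $\Q(\beta)$ are bounded independently of $N$. The same then holds for differences of vertices of one tiling and, by Theorem \ref{thm-known}(b), for the elements of $D_n$. Only finitely many elements of $\Z[\beta]$ are bounded by a given constant under all embeddings.
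\end{proof}

\begin{definition}
A \emph{clique} is a subset of $X$ of the form $\pr(\xi)$, where $\xi$ is a regular fibre none of whose tilings has a vertex at the origin.
\end{definition}

By disjointness, a clique consists of $m$ distinct points. Different cliques may well intersect, and this is the point of the next lemma.

\begin{lemma}\label{lem-select}
There is a set $\Sigma\subset X$ which contains exactly one point of every clique.
\end{lemma}
\begin{proof}
Each clique imposes a closed condition on the compact space $\{0,1\}^X$. It thus suffices to treat finitely many cliques $\pr(\xi_1),\dots,\pr(\xi_n)$. We may assume that any two of them are joined by a chain of intersecting cliques from this list, since different components can be treated separately. We will colour their union with $m$ colours in such a way that each of the $n$ cliques receives every colour. One colour class then has the required property.

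Suppose that $\pr(\xi_i)$ meets $\pr(\xi_j)$. Then some $T\in\xi_i$ and $T'\in\xi_j$ share a tile, so $\Phi^NT$ and $\Phi^NT'$ share a patch whose length tends to infinity. After a common translation these two tilings are therefore arbitrarily close. As $\pi$ is uniformly continuous and the metric on $\Omax$ is invariant, the distance between $\Phi^N\xi_i$ and $\Phi^N\xi_j$ tends to zero. Following chains we obtain two facts.
\begin{enumerate}
\item The diameter of $\{\Phi^N\xi_1,\dots,\Phi^N\xi_n\}\subset\Omax$ tends to $0$ as $N\to\infty$.
\item For every $N\geq0$, any two vertices of tilings in $\Phi^N\xi_1\cup\dots\cup\Phi^N\xi_n$ differ by an element of $D_n$.
\end{enumerate}

By Lemma \ref{lem-meyer} we can choose $\theta>0$ smaller than every positive element of $D_n$. Choose also $\eta>0$ such that no tiling in $\xi_1\cup\dots\cup\xi_n$ has a vertex in $[-\eta,\eta]$. Consider the tilings which have no vertex at the origin and whose tile at the origin is a translate, by less than $\theta/2$, of the tile at the origin of a member of $\xi_1$. They form an open set $O\subset\Omega$ containing the fibre $\xi_1$. By compactness, $O$ contains all fibres sufficiently close to $\xi_1$.

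By minimality, every point of $\Omax$ can be moved into a given neighbourhood of $\xi_1$ by a translation of bounded length. In view of (1) there are thus $N$ and $|u|<\beta^N\eta$ such that
$$\Phi^NT-u\in O\qquad\text{for all }T\in\xi_1\cup\dots\cup\xi_n .$$
We colour the point $\pr(T)$ by the tile at the origin of $\Phi^NT-u$. This is well defined, because $|u|<\beta^N\eta$ implies that this tile is determined by the tile of $T$ at the origin. Two such tiles which are translates by less than $\theta/2$ of the same tile are equal, by (2). As $\xi_1$ has $m$ members, at most $m$ colours occur. Finally, the $m$ tilings in the regular fibre $\Phi^N\xi_i-u$ are pairwise disjoint, so each clique receives $m$ different colours.
\end{proof}

\begin{lemma}\label{lem-loop}
After replacing $\sigma$ by a power, there are a regular fibre $\{S_1,\dots,S_m\}$, a number $L>0$ and fixed points $y_1,\dots,y_m\in X$ of $\sigma$ such that
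$$\pr(S_j)=\pr(S_j-L)=y_j\qquad(j=1,\dots,m).$$
\end{lemma}
\begin{proof}
Let $Y\subset X^m$ consist of all $(\pr T_1,\dots,\pr T_m)$ such that the $T_j$ lie in one fibre and $T_1$ has a vertex at the origin. This set is finite by Lemma \ref{lem-meyer}, and $\sigma Y\subset Y$. Hence $\sigma^{2k}=\sigma^k$ on $Y$ for some $k\geq1$.

Take a regular fibre $\{T_1,\dots,T_m\}$. Among the infinitely many vertices of $T_1$ there are $v<v'$ with $\pr(T_j-v)=\pr(T_j-v')$ for all $j$. Then $S_j=\Phi^k(T_j-v)$ and $L=\beta^k(v'-v)$ are as required for $\sigma^k$.
\end{proof}

\section{Chains on an abelian cover}\label{Chains}
We now translate Lemma \ref{lem-select} into linear algebra over a ring of Laurent polynomials. The outcome is Proposition \ref{prop-obstruction}. No assumption on the cohomology is made in this section.

\bigskip

We pass to the power of $\sigma$ provided by Lemma \ref{lem-loop} and keep the notation of that lemma. We subdivide $X$ so that the $y_j$ become vertices. As they are fixed points, $\sigma$ still maps edges to edge paths. The cliques, $\Gamma$ and $\chi_X$ are left as they were.

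For $y\in X$ let $\pos(y)\in\R/\Gamma$ be the signed length of any path from $y_1$ to $y$. Then
$$\pos(\pr(T-s))=\pos(\pr T)+s .$$
So $\pos\circ\pr$ takes the same value on two tilings with a common tile. By Theorem \ref{thm-known}(b) it is constant on fibres. Hence $\pos(y_j)=0$ for all $j$. Note also that $L\in\Gamma$.

The connected covering graph of $X$ with deck group $\Gamma$, defined by the length of loops, has the underlying set
$$\widetilde X=\{(y,s)\in X\times\R: s\in\pos(y)\}.$$
We call $s$ the \emph{height} of $(y,s)$. For $x\in\Gamma$ we write $t^x$ for the deck transformation which raises heights by $x$. The group ring
$$\Lambda=\Z[\Gamma]=\Big\{\sum_{\text{finite}}q_xt^x\Big\}$$
is a ring of Laurent polynomials in $d$ variables. The finite integral $1$-chains of $\widetilde X$ form a free module $C\cong\Lambda^E$, where $E$ is the number of edges of $X$. The substitution lifts to $\sigma(y,s)=(\sigma y,\beta s)$, and on chains we have
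\begin{equation}\label{eq-semilinear}
\sigma(t^xc)=t^{\beta x}\sigma(c).
\end{equation}

For $n\geq0$ set $L_n=\beta^nL$, and let $c_n\in C$ be the sum of the $m$ edge paths
\begin{equation}\label{eq-paths}
[0,L_n]\ni s\longmapsto\big(\pr(\Phi^nS_j-s),\,s\big),\qquad j=1,\dots,m .
\end{equation}
Then
\begin{equation}\label{eq-cn}
\sigma c_n=c_{n+1},\qquad \partial c_n=(t^{L_n}-1)\sum_{j=1}^m(y_j,0).
\end{equation}

By a \emph{series} we mean a formal sum $\sum_{x\in\Gamma}h_xt^x$ whose support is bounded below in $\R$. The support need not be discrete. Series can be multiplied by Laurent polynomials.

\begin{lemma}\label{lem-torsion}
With coefficients in $\Z$ or in $\F_p$, the product of a nonzero Laurent polynomial and a nonzero series is nonzero.
\end{lemma}
\begin{proof}
Let $z$ be the smallest exponent of the polynomial $\sum q_xt^x$, and choose $\theta>0$ such that all its other exponents are at least $z+\theta$. Choose $x$ in the support of the series $\sum h_xt^x$, at distance less than $\theta$ from the infimum of this support. The coefficient of $t^{x+z}$ in the product is then $q_zh_x\neq0$.
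\end{proof}

\begin{lemma}\label{lem-theta}
There are a $\Lambda$-linear map $\Theta$ from $C$ to the integral series of bounded support and a number $s_0\in\R$ such that
$$\Theta(c_n)=(1-t^{L_n})H\quad\text{for all }n\geq 0,\qquad\text{where }H=\sum_{x\in\Gamma,\ x>-s_0}t^x .$$
\end{lemma}
\begin{proof}
Choose $s_0$ different from the heights of the countably many vertices of $\widetilde X$, and let $\Sigma$ be as in Lemma \ref{lem-select}. For an edge $e$ of $\widetilde X$ set $\varphi(e)=1$ if $e$ contains a point $(y,s_0)$ with $y\in\Sigma$, and $\varphi(e)=0$ otherwise. Extend $\varphi$ additively to $C$ and define
$$\Theta(c)=\sum_{x\in\Gamma}\varphi(t^{-x}c)\,t^x .$$
This map is $\Lambda$-linear. The support of $\Theta(c)$ is bounded because the height is bounded on $c$.

The $m$ paths making up $t^{-x}c_n$ reach the height $s_0$ if and only if $0<s_0+x<L_n$. In this case each does so exactly once, above the point $\pr(\Phi^nS_j-s_0-x)$. By the choice of $s_0$ none of these $m$ points is a vertex, so they form a clique. Hence $\varphi(t^{-x}c_n)$ equals $1$ for $-s_0<x<L_n-s_0$, and $0$ otherwise.
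\end{proof}

\textbf{Remark.} Counting all points at height $s_0$ would give the same formula with an additional factor $m$. The purpose of the selection rule is to remove this factor.

\medskip

Now fix a prime $p$. Let $\mm\subset\Lambda$ be the maximal ideal generated by $p$ and all $t^x-1$, and let
$$R=\varprojlim_k\,(\Z/p^k)[\Gamma/p^k\Gamma].$$
We use the following standard facts about this completed group ring. If $x_1,\dots,x_d$ is a basis of $\Gamma$, then $R$ is the ring of power series over the $p$-adic integers $\Z_p$ in the variables $t^{x_i}-1$. So $R$ is the $\mm$-adic completion of $\Lambda$, it is local, and both $R$ and $R/pR$ are integral domains. The map $x\mapsto t^x$ extends continuously to $\Gamma_p=\Gamma\otimes\Z_p$. Looking at $\F_p[\Gamma/p^k\Gamma]$ for large $k$ we see that
\begin{equation}\label{eq-nonzero}
t^w-1\notin pR\qquad\text{for }0\neq w\in\Gamma_p .
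\end{equation}
We write $\widehat C=C\otimes_\Lambda R=R^E$.

\begin{prop}\label{prop-obstruction}
There is a $\Lambda$-linear map $\Psi:C\to\Lambda^\rho$, for some $\rho$, with the following two properties.
\begin{itemize}
\item[(a)] $(t^L-1)\Psi c_n=(t^{L_n}-1)\Psi c_0$ for all $n\geq0$.
\item[(b)] The congruence $\Psi c_0\equiv(t^L-1)\Psi a\pmod{pR^\rho}$ has no solution $a\in\widehat C$.
\end{itemize}
\end{prop}
\begin{proof}
Let $W\subset C$ be the submodule generated by the chains
$$(t^L-1)c_n-(t^{L_n}-1)c_0,\qquad n\geq 0 .$$
By Lemma \ref{lem-theta}, $\Theta$ vanishes on $W$.

The localization $\Lambda_{(p)}$ of $\Lambda$ at the prime ideal $p\Lambda$ is a discrete valuation ring. Among the linear forms on $\Lambda_{(p)}^E$, those vanishing on $W$ form a submodule with torsion free quotient, and hence a direct summand. Choose a basis of this summand with entries in $\Lambda$, and let $\Psi$ be the $\rho\times E$ matrix with these rows. Then (a) holds.

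Over the field of fractions of $\Lambda$ the kernel of $\Psi$ is spanned by $W$. So if $c\in C$ and $\Psi c=0$, then $qc\in W$ for some nonzero $q\in\Lambda$. Lemma \ref{lem-torsion} gives
\begin{equation}\label{eq-ker}
\Psi c=0\quad\Longrightarrow\quad\Theta(c)=0 .
\end{equation}
In particular $\rho\geq 1$. We claim that also
\begin{equation}\label{eq-kerp}
\Psi c\equiv0\pmod p\quad\Longrightarrow\quad\Theta(c)\equiv0\pmod p .
\end{equation}
Indeed, as the rows of $\Psi$ are a basis of a direct summand, $\Psi$ has a $\rho\times\rho$ minor $\Delta\notin p\Lambda$. By Cramer's rule there is a matrix $\Psi'$ over $\Lambda$ such that $\Psi\Psi'$ is $\Delta$ times the identity. If $\Psi c=pz$, then $\Psi(\Delta c-p\Psi'z)=0$. Hence $\Delta\,\Theta(c)\equiv0\pmod p$ by \eqref{eq-ker}, and Lemma \ref{lem-torsion} over $\F_p$ proves \eqref{eq-kerp}.

\smallskip

Suppose now that the congruence in (b) has a solution. Then the class of $\Psi c_0$ vanishes in the $\mm$-adic completion of the finitely generated $\Lambda$-module
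$$\Lambda^\rho\big/\big(p\Lambda^\rho+(t^L-1)\Psi C\big).$$
By Krull's theorem \cite[Proposition 10.13 and Theorem 10.17]{AM}, this class is annihilated by some $q\in1+\mm$. Thus there is a finite chain $a'\in C$ with
$$\Psi\big(qc_0-(t^L-1)a'\big)\equiv0\pmod p .$$
From \eqref{eq-kerp} and Lemma \ref{lem-theta} we get
$$(1-t^L)\big(qH+\Theta(a')\big)\equiv0\pmod p,$$
and Lemma \ref{lem-torsion} yields $qH+\Theta(a')\equiv0\pmod p$. But $\Theta(a')$ has bounded support, while for large $x$ the coefficient of $t^x$ in $qH$ is the sum of the coefficients of $q$. This sum is $1$ modulo $p$, a contradiction.
\end{proof}

\section{An affirmative answer to the coincidence rank conjecture}\label{Proof}
In this section we show that the congruence of Proposition \ref{prop-obstruction} can be solved if $p$ divides the coincidence rank, $r_p(f)>0$ and there is no extra cohomology modulo $p$. This gives our main theorem, and with it the conjecture.

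\bigskip

\begin{theorem}\label{thm-main}
Let $\sigma$ be a Pisot substitution with dilatation $\beta$, and let $f$ be the minimal polynomial of $\beta$. Let $p$ be a prime which divides the coincidence rank but does not divide $\kappa(\beta)$. Then
$$r_p(\chi_X)>r_p(f)$$
for every model $X$ of $\sigma$. In particular, $\dim\check H^1(\Omega;\F_p)>r_p(f)$.
\end{theorem}
\begin{proof}
The last statement follows from the first by \eqref{eq-cech}. Set $r=r_p(f)$, so that $r\geq1$ by \eqref{eq-kappa}. Assume for a contradiction that $r_p(\chi_X)=r$. Passing to a power of $\sigma$ affects none of these numbers, so we may use the setting of Section \ref{Chains}.

\smallskip

\textit{Step 1: The limit of $\sigma^{k!}$.} For any self-map $h$ of a finite set, the sequence $h^{k!}$ is eventually constant and its limit is idempotent. By \eqref{eq-semilinear}, $\sigma$ acts compatibly on the finite sets $(\Z/p^j)[\Gamma/p^j\Gamma]^E$. Hence $\sigma$ extends continuously to $\widehat C$, and the pointwise limit
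$$\eps=\lim_{k\to\infty}\sigma^{k!}$$
exists and is additive and idempotent. In the same way we obtain idempotent maps, all denoted by $\eps$, on $H_1(X;\Z_p)$ and $H_1(X;\F_p)$, on $\Gamma_p$ (from multiplication by $\beta$), and on $R$ (from $t^x\mapsto t^{\beta x}$). On $R$ the map $\eps$ is a ring homomorphism, and
$$\eps(t^x)=t^{\eps x},\qquad\eps(qa)=\eps(q)\,\eps(a)\qquad(x\in\Gamma,\ q\in R,\ a\in\widehat C).$$

On a finite dimensional vector space over $\F_p$, the rank of $\eps$ is the number of nonzero eigenvalues. Therefore $\eps H_1(X;\F_p)$ has dimension $r_p(\chi_X)=r$, and the direct summand $\eps\Gamma_p$ of $\Gamma_p$ has rank $r_p(f)=r$. Put
$$w_n=\eps L_n=\beta^nw_0\in\Gamma_p .$$
The $L_n$ span $\Gamma\otimes\Q$, so the $w_n$ span a space of dimension $r$ over $\Q_p$. In particular $w_0\neq0$.

\smallskip

\textit{Step 2: An upper bound for a rank.} Let $o=(y_1,0)\in\widetilde X$, and let $A\subset C$ be the module of chains with boundary in $\Lambda o$. It satisfies $\sigma A\subset A$. For $a\in A$ we identify $\partial a$ with its coefficient in $\Lambda$.

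Choose a spanning tree of $X$. Each remaining edge gives a loop at $y_1$, and we let $\alpha_1,\dots,\alpha_l\in A$ be the lifts of these loops starting at $o$. They generate $A$. Indeed, subtracting a combination of them from $a\in A$ leaves a chain in $A$ supported on lifts of the tree. Each such lift contains only one translate of $o$, so this chain is zero.

Let $\widehat A=\sum_iR\alpha_i\subset\widehat C$. This is the closure of $A$, so $\eps\widehat A\subset\widehat A$. The boundary extends to an $R$-linear map $\partial:\widehat A\to R$. Setting all $t^x$ equal to $1$, and then reducing modulo $p$, gives surjections
\begin{equation}\label{eq-special}
\widehat A\longrightarrow H_1(X;\Z_p)\longrightarrow H_1(X;\F_p).
\end{equation}
These maps and $\partial$ commute with $\eps$. As the $\alpha_i$ are mapped to a basis of $H_1(X;\F_p)$, the kernel of the composition in \eqref{eq-special} is $\mm\widehat A$.

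Choose $a_1,\dots,a_r\in\eps\widehat A$ mapping to a basis of $\eps H_1(X;\F_p)$. Then $\eps\widehat A\subset\sum_i\Z a_i+\mm\widehat A$. Applying $\eps$ gives
$$\eps\widehat A=\sum_{i=1}^r\eps(R)\,a_i+\eps(\mm R)\,\eps\widehat A .$$
The ring $\eps(R)$ is a quotient of $R$, hence local with maximal ideal $\eps(\mm R)$. Over it, $\eps\widehat A$ is generated by the finitely many $\eps\alpha_i$. By Nakayama's lemma it is generated by $a_1,\dots,a_r$. Consequently, \emph{over the field of fractions $K$ of $R$, the set $\eps\widehat A$ spans a space of dimension at most $r$.}

\smallskip

\textit{Step 3: A spanning family.} Since $\widetilde X$ is connected, there is a chain $\delta\in C$ with boundary $\sum_j(y_j,0)-mo$. By \eqref{eq-cn}, the chain $c_n-(t^{L_n}-1)\delta$ lies in $A$ and has boundary $m(t^{L_n}-1)$. Its image under $\eps$ is
$$b_n=\eps c_n-(t^{w_n}-1)\,\eps\delta\ \in\ \eps\widehat A,\qquad\text{with}\qquad\partial b_n=m(t^{w_n}-1).$$
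Under $\widehat A\to H_1(X;\Z_p)\to\Gamma_p$, where the second map is the length, $b_n$ is sent to $mw_n$. By Step 1 we can therefore pick $r$ of the vectors $b_n\in R^E$ which become linearly independent over $\Q_p$ when all $t^x$ are set equal to $1$. One of their $r\times r$ minors is then nonzero in $R$. Together with Step 2 this shows that \emph{every element of $\eps\widehat A$ is a $K$-linear combination of the $b_n$.}

\smallskip

\textit{Step 4: Solving the congruence.} Let $\Psi$ be as in Proposition \ref{prop-obstruction}. We apply part (a) with $n+k!$ in place of $n$ and let $k\to\infty$. As $c_{n+k!}=\sigma^{k!}c_n$, we obtain
$$(t^L-1)\Psi(\eps c_n)=(t^{w_n}-1)\Psi c_0 .$$
In terms of
$$u:=\Psi c_0-(t^L-1)\Psi(\eps\delta)\in R^\rho$$
this reads $(t^L-1)\Psi b_n=(t^{w_n}-1)u$. Thus the equation
\begin{equation}\label{eq-key}
m\,(t^L-1)\,\Psi b=(\partial b)\,u
\end{equation}
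holds for all $b=b_n$. It is linear in $b$, so by Step 3 it holds for all $b\in\eps\widehat A$.

Let $\alpha\in A$ be the single path \eqref{eq-paths} with $n=0$ and $j=1$. Then $b=\eps\alpha$ has $\partial b=t^{w_0}-1$. Since $p$ divides $m$, equation \eqref{eq-key} gives
$$(t^{w_0}-1)\,u\equiv0\pmod{pR^\rho}.$$
Now $R/pR$ is an integral domain, and $t^{w_0}-1\notin pR$ by \eqref{eq-nonzero}. Hence $u\in pR^\rho$. This means that $a=\eps\delta$ solves the congruence in Proposition \ref{prop-obstruction}(b), which is the desired contradiction.
\end{proof}

The coincidence rank conjecture is contained in case (i) of the next statement.

\begin{cor}\label{cor-crc}
Let $\sigma$ be a Pisot substitution with dilatation $\beta$ which satisfies one of the following conditions.
\begin{itemize}
\item[(i)] $\sigma$ is homological Pisot.
\item[(ii)] The incidence matrix of $\sigma$ has characteristic polynomial $x^kf(x)$ for some $k\geq 0$.
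\end{itemize}
Then the coincidence rank divides a power of $\kappa(\beta)$. In particular, it divides a power of the norm of $\beta$.
\end{cor}
\begin{proof}
In both cases Section \ref{Prelim} provides a model with $\chi_X(x)=x^kf(x)$, so that $r_p(\chi_X)=r_p(f)$ for every $p$. By Theorem \ref{thm-main}, every prime factor of the coincidence rank divides $\kappa(\beta)$.
\end{proof}

\textbf{Remarks.} (a) The Thue--Morse substitution falls under (ii). Here the characteristic polynomial is $x(x-2)$ and $\crk=\kappa(2)=2$.

(b) For a unit $\beta$ the corollary reduces to the statement $\crk=1$, as predicted by the unimodular forms of the Pisot conjectures discussed in \cite{ABBLS}. The divisibility statement has its full content for non-units, to which we now turn.

\section{The converse: realizing coincidence ranks}\label{Converse}
We show that $\kappa(\beta)$ cannot be replaced by a number with fewer prime factors. The examples are $m$-fold covers with alternating monodromy group. The substitution is designed to annihilate all the rational homology created by the cover.

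\bigskip

\begin{theorem}\label{thm-converse}
Let $\beta$ be a Pisot number, and let $m\geq7$ divide a power of $\kappa(\beta)$. Then for every sufficiently large $N$ there is a homological Pisot substitution with dilatation $\beta^N$ and coincidence rank $m$.
\end{theorem}

We fix $\beta$ and $m$ as in the theorem. Put $b=\max\{d,2\}$. The base of the cover will be a substitution on the letters $1,\dots,b$, and we begin with its matrix.

\begin{lemma}\label{lem-matrix}
Let $B>0$. For all large $N$ there is a $b\times b$ integer matrix whose entries exceed $B$ and are divisible by $m$, and whose characteristic polynomial is $x^{b-d}$ times the minimal polynomial of $\beta^N$.
\end{lemma}
\begin{proof}
If $d=1$, then $m$ divides $\beta^N$ for large $N$. Write $\beta^N=n_1+n_2$ with large multiples $n_1,n_2$ of $m$, and take both rows equal to $(n_1,n_2)$.

Let $d\geq2$, and let $M$ be multiplication by $\beta$ on $\Z[\beta]\cong\Z^d$. Take a right eigenvector $v$ and a left eigenvector $\lambda$ for the eigenvalue $\beta$ with $\lambda v=1$. Choose a rational simplicial cone containing $v$ on whose generators $\lambda$ is positive. It is a finite union of cones spanned by bases of $\Z^d$ \cite[Section 2.6]{Fu}. As $v$ lies in no rational hyperplane, it is interior to one of them. In the corresponding basis both $v$ and $\lambda$ are positive. Since $\beta^{-N}M^N\to v\lambda$, all entries of $M^N$ tend to infinity. Finally $f(M)=0$ gives $M^d\equiv0$ modulo $\kappa(\beta)$, so $M^N\equiv0$ modulo $m$ for large $N$.
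\end{proof}

Let $G=A_m$ be the alternating group, acting on $\{1,\dots,m\}$ from the right. As $b\geq2$, we can choose elements $g_1,\dots,g_b$ generating $G$. For a right $G$-module $M$ we consider the map
$$\partial:M^b\to M,\qquad\partial(z_1,\dots,z_b)=\sum_cz_c(g_c-1).$$
For $M=\Z G$ this is the boundary map of the Cayley graph, which has an edge labelled $c$ from $g$ to $gg_c$.

We write the elements of $\Z^m$ as rows, with standard basis $e_i$ and $\one=\sum_ie_i$. The rule $e_iP(g)=e_{ig}$ defines a ring homomorphism $P$ from $\Z G$ to the ring $\Oo$ of those integer $m\times m$ matrices whose row and column sums are all equal. Let $V\subset\Z^m$ consist of the rows with sum zero, and let $\Oo_0\subset\Oo$ consist of the matrices with row and column sums zero.

\begin{lemma}\label{lem-lift}
Every $J\in\Oo^b$ with $\partial J=0$ is the image under $P$ of some $z\in(\Z G)^b$ with $\partial z=0$.
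\end{lemma}
\begin{proof}
We first show that $P$ is onto. Put $x_{ij}=(e_i-e_j)^{\mathsf T}(e_i-e_j)$. For distinct $i,j,k,l$ we have
$$x_{ij}+x_{kl}=P\big(1-(ij)(kl)\big),\qquad x_{12}+x_{13}+x_{23}=P\big(2-(123)-(132)\big).$$
Modulo the image of $P$, the first relation gives $x_{12}\equiv-x_{34}\equiv x_{56}\equiv-x_{12}$, as well as $x_{12}\equiv x_{13}\equiv x_{23}\equiv-x_{45}$. The second then gives $3x_{12}\equiv0$. Hence $x_{12}$ lies in the image. As $G$ is doubly transitive, so do all $(e_i-e_j)^{\mathsf T}(e_k-e_l)$. These matrices span $\Oo_0$, and together with the identity they span $\Oo$.

The map $\partial:(\Z G)^b\to\Z G$ is the beginning of a free resolution of $\Z$. Since $P$ is onto, the lemma is equivalent to $H_1(G;\Oo)=0$ (see \cite{Br} for the group homology used here). As a right module, $\Oo$ is an extension of $\Z$ by $\Oo_0\cong V^{m-1}$. Moreover $H_1(G;\Z)=0$, as $G$ is perfect. So it suffices to show $H_1(G;V)=0$.

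The sequence $0\to V\to\Z^m\to\Z\to0$ and Shapiro's lemma give an exact sequence
$$H_2(A_{m-1};\Z)\to H_2(A_m;\Z)\to H_1(G;V)\to H_1(A_{m-1};\Z)=0 .$$
We check that the first map is onto. By Schur \cite{Sch}, $H_2(A_7;\Z)=\Z/6$ and $H_2(A_m;\Z)=\Z/2$ for $m\geq8$. For $m=7$ the cokernel is annihilated by the index $7$, and hence vanishes. For $m\geq8$, the lifts of $(12)(34)$ to the nontrivial double cover of $A_m$ have order four. So this cover does not split over the perfect group $A_{m-1}$, and the map is nonzero.
\end{proof}

Next, $\partial:V^b\to V$ is onto. Indeed, by telescoping, its image contains $v(g-1)$ for all $v\in V$ and $g\in G$. Taking $v=e_i-e_j$ and $g$ with $ig=k$ and $jg=j$ yields $e_k-e_i$. As $V$ is free abelian, we can fix an additive map
$$s:V\to V^b\qquad\text{with}\qquad\partial\circ s=\mathrm{id}_V .$$

Let $X$ be the graph with vertices $1,\dots,m$ and, for each $i$ and each letter $a$, an edge $(i,a)$ from $i$ to $ig_a$. Its group of $1$-chains is $(\Z^m)^b$, with boundary map $\partial$. Every word in the letters $1,\dots,b$ has a unique lift to a path in $X$ starting at a given vertex.

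\begin{lemma}\label{lem-words}
There is $B>0$ with the following property. Let $a$ be a letter, and let $n_1,\dots,n_b>B$ be multiples of $m$. Then there is a word of the form $1a\cdots1$, containing each letter $c$ exactly $n_c$ times, such that for every $i$ the following hold.
\begin{itemize}
\item[(a)] Its lift starting at $i$ ends at $ig_a$ and uses every edge of $X$.
\item[(b)] As a chain, this lift equals $s(e_{ig_a}-e_i)+\frac1m(n_1\one,\dots,n_b\one)$.
\end{itemize}
\end{lemma}
\begin{proof}
For any $n\in(m\Z)^b$ let $J(a,n)$ be the $b$-tuple of matrices whose $i$-th rows are given by the expression in (b). All row and column sums of the $c$-th matrix equal $n_c$. So $J(a,n)\in\Oo^b$, and $\partial J(a,n)=P(g_a-1)$. The edge of the Cayley graph from $1$ to $g_a$ has boundary $g_a-1$. Subtracting its image and applying Lemma \ref{lem-lift}, we find $z(a,n)\in(\Z G)^b$ with
$$P\,z(a,n)=J(a,n),\qquad\partial z(a,n)=g_a-1 .$$

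Adding $\sum_{g\in G}g$ to the $c$-th component of $z(a,n)$ gives a solution of these equations with $n_c$ replaced by $n_c+|G|$. There are only finitely many letters and finitely many residues of $n$ modulo $|G|$. Hence there is $B$ such that, whenever all $n_c>B$, we can choose $z(a,n)$ with all coefficients at least $4$.

Regard these coefficients as multiplicities of the edges of the Cayley graph. Remove the path labelled $1a$ which starts at the identity, and the edge labelled $1$ which ends at $g_a$. What remains still contains every edge. It is thus a connected directed multigraph, and its boundary is $g_ag_1^{-1}-g_1g_a$. By Euler's theorem it can be traversed by a single path from $g_1g_a$ to $g_ag_1^{-1}$. Restoring the three edges, we obtain a path from $1$ to $g_a$ with chain $z(a,n)$. Its label is the required word, because the lift of this word starting at $i$ has the chain $e_iJ(a,n)$.
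\end{proof}

To control the base we use a theorem of Barge \cite{B2}: \emph{a Pisot substitution has pure point spectrum if the images of the letters have pairwise different first letters and a common last letter.}

\begin{proof}[Proof of Theorem \ref{thm-converse}]
Take $B$ from Lemma \ref{lem-words} and a matrix $(n_{ac})$ from Lemma \ref{lem-matrix}. Let $\tau(a)$ be the word which Lemma \ref{lem-words} provides for the letter $a$ and the $a$-th row of the matrix. Let $\sigma(i,a)$ be the lift of $\tau(a)$ starting at $i$. Then $\tau$ and $\sigma$ are primitive substitutions with dilatation $\beta^N$. The graph $X$ is a model for $\sigma$, and $\sigma$ fixes all its vertices. Forgetting the first coordinate of the letters gives a factor map $\Omega_\sigma\to\Omega_\tau$, which is at most $m$-to-one.

\smallskip

\textit{The base.} Define $\tau'$ by $1\tau'(a)=\tau(a)1$. Then $\tau'(a)$ begins with $a$ and ends with $1$. If $w$ is legal for $\tau$, then so is $\tau(w)1=1\tau'(w)$. Thus all words legal for $\tau'$ are legal for $\tau$, and $\Omega_{\tau'}=\Omega_\tau$ by minimality. Iterating $\tau'$ on the legal words $11$ and $12$ produces two different tilings which agree on a half-line. So $\Omega_\tau$ is not a periodic orbit. By minimality it contains no periodic tiling, and then neither does $\Omega_\sigma$. Hence $\tau'$ and $\sigma$ are Pisot substitutions. By Barge's theorem and Theorem \ref{thm-known}, some fibre of $\Omega_\tau$ is a single point.

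\smallskip

\textit{The cohomology.} The images under $\sigma$ of all edges leaving a vertex $i$ begin with the edge labelled $1$ leaving $i$. Likewise, the images of all edges entering $i$ end with the edge labelled $1$ entering $i$. Therefore $\pr(\Phi^{-k}T)$ determines $T$ on an interval $[-R_k,R_k]$ with $R_k\to\infty$. It follows that $T\mapsto(\pr\Phi^{-k}T)_{k\geq0}$ identifies $\Omega_\sigma$ with $\varprojlim(X,\sigma)$.

The rational chains of $X$ decompose as $(\Q\one)^b\oplus(V\otimes\Q)^b$, and the first summand consists of cycles. By Lemma \ref{lem-words}(b), $\sigma$ acts on the first summand by the matrix $(n_{ac})$ and on the second by $s\circ\partial$. So it annihilates the cycles in the second summand. Hence $\chi_X$ is a power of $x$ times the minimal polynomial of $\beta^N$, and $\sigma$ is homological Pisot.

\smallskip

\textit{The coincidence rank.} Each fibre of $\Omega_\sigma$ is mapped into a fibre of $\Omega_\tau$. So $\Omega_\sigma$ has a fibre with at most $m$ elements, and $\crk\leq m$.

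For the other inequality, note that there is a tiling $T_i$ such that $\Phi^kT\to T_i$ for all $T$ with $\pr T=i$. This is again due to the form of the first and last letters. The tilings $T_1,\dots,T_m$ are different lifts of one tiling in $\Omega_\tau$, and so they are pairwise disjoint.

Let $T$ have a tile $(i,a)$ starting at the origin. Then $\Phi^kT\to T_i$ and $\Phi^kT-\beta^{Nk}\ell_a\to T_{ig_a}$. Hence
$$\pi(T_{ig_a})-\pi(T_i)=\lim_{k\to\infty}\iota(\beta^{Nk}\ell_a)$$
depends on $a$ but not on $i$. As $\Omax$ is abelian, $\pi(T_{ig})=\pi(T_i)$ whenever $g$ is a product of commutators. Since $G$ is perfect and transitive, all the $T_i$ lie in one fibre. Theorem \ref{thm-known}(a) gives $\crk\geq m$.
\end{proof}

\section{A further look at pure point spectrum}\label{Further}
The two results combine to an arithmetic description of the dilatations for which minimal cohomology guarantees that the maximal equicontinuous factor identifies only proximal tilings.

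\bigskip

\begin{cor}\label{cor-pp}
For a Pisot number $\beta$ the following assertions are equivalent.
\begin{itemize}
\item[(i)] The non-leading coefficients of the minimal polynomial of $\beta$ have no common prime factor.
\item[(ii)] Every homological Pisot substitution whose dilatation is a power of $\beta$ has pure point spectrum.
\item[(iii)] For every such substitution, proximality coincides with the equicontinuous structure relation.
\item[(iv)] The coincidence ranks of these substitutions are bounded.
\end{itemize}
\end{cor}
\begin{proof}
Recall that $\kappa(\beta^N)$ and $\kappa(\beta)$ have the same prime factors. So (i) implies by Corollary \ref{cor-crc} that all coincidence ranks in question equal $1$. By Theorem \ref{thm-known}(c) this is equivalent to each of (ii) and (iii), and it implies (iv). If (i) fails and the prime $p$ divides $\kappa(\beta)$, then Theorem \ref{thm-converse} realizes $p^k$ for all $k\geq3$. So (iv) fails.
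\end{proof}

\textbf{Remarks.} (a) By Lee/Moody/Solomyak \cite{LMS}, assertion (ii) can also be stated in terms of diffraction. It says that the coloured Delone sets formed by the left endpoints of the tiles are pure point diffractive.

(b) The construction of Section \ref{Converse} depends on the homology of the alternating groups. We do not determine for which $\beta$ the values $2\leq m\leq6$ allowed by Corollary \ref{cor-crc} occur.

(c) For $\crk=2$ and odd norm, Barge \cite{B1} obtains the quantitative bound $\dim\check H^1(\Omega;\Q)\geq2d-1$. Corollary \ref{cor-crc} gives the bound $d+1$ whenever the coincidence rank does not divide a power of $\kappa(\beta)$. We do not know whether Barge's bound holds in this generality.

\end{document}
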